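# The fluctuation phase diagram for the multispecies permissive asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy found the mean densities and currents of the multispecies permissive asymmetric exclusion process by projecting it onto single-species processes. We determine the joint space-time fluctuations of all densities and currents, for any number of species, in every phase and at generic points of the coexistence regions. The limit has three independent parts: a multidimensional Brownian motion emitted by each reservoir, and a part that is frozen in time. Projections fed by the same reservoir are always correlated over macroscopic distances, even when each of them is a product measure. We also show that the mean total number of particles of a dynamically expelled species converges to an explicit finite constant.

## 1. Introduction

The open asymmetric simple exclusion process (ASEP) is one of the few driven systems whose steady state is known in detail. Its phase diagram was obtained from the matrix ansatz [DEHP, USW], and the fluctuations around it are now known too. They are Brownian in the low and high density phases, and the sum of a Brownian motion and a Brownian excursion in the maximal current phase [DEL, BW, WWY]. Fluctuations on the coexistence line and sharp approximations by product measures were obtained in [BNW, SY].

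Less is known with several species. Some two-species models have a matrix ansatz [CEMRV], and stationary measures on the half-line have been constructed when only the fastest species is injected [BT]. For general rates the main tool is *colouring*, which merges species so as to produce a single-species ASEP [ALS, AR, AFR]. Roy [Roy] used it to find the phase diagram of the multispecies permissive ASEP (mpASEP), in which either reservoir can replace any species by any other.

Colouring gives the law of each projection separately, which suffices for mean values. An intermediate species, however, is the difference of two projections. Even the fluctuations of its particle number therefore depend on their joint law, and no exact solution for this law is known.

In this article we find the joint scaling limit of all the projections (Theorem 1). Its law of large numbers is the phase diagram of [Roy]. We show that two projections controlled by the same reservoir are strictly positively correlated along their characteristics (Theorem 2). We also sharpen dynamical expulsion from zero density to an explicit finite mean number of particles (Theorem 3). The correlations come from the boundary: on the infinite line, mixed correlations between projections vanish at large scales [FG]. Long-range correlations of other origins are known in diffusive steady states [Sp] and in inhomogeneous Euler flows [DPSY].

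Our proofs use couplings and do not need a multispecies matrix ansatz. They draw on the transport of fluctuations along characteristics [FF, CFP], the description of a shock by second class particles [FKS], the monotone densities of [PW], and quantitative correlation inequalities [Ta, DNS].

We define the model in Section 2 and collect the single-species results we need in Section 3. Section 4 states our results. Section 5 analyses the three phases of a single projection. Section 6 treats coexistence and completes the proof of Theorem 1.

## 2. Model definition

A configuration is $\tau\in\{0,\dots,r\}^L$. Bond $x$ joins sites $x$ and $x+1$, and bonds $0$ and $L$ lead to the reservoirs. Fix $0<q<1$ and positive rates $\alpha_i,\delta_i$ ($1\le i\le r$) and $\gamma_i,\beta_i$ ($0\le i<r$). The mpASEP is driven by independent Poisson clocks.

- At each bulk bond, a *forward* clock of rate $1$ puts the larger label on the right. A *backward* clock of rate $q$ puts it on the left.
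- On the left, $\tau_1\to\max(\tau_1,i)$ at rate $\alpha_i$, and $\tau_1\to\min(\tau_1,i)$ at rate $\gamma_i$.
- On the right, $\tau_L\to\min(\tau_L,i)$ at rate $\beta_i$, and $\tau_L\to\max(\tau_L,i)$ at rate $\delta_i$.

A suitable finite sequence of rings fills the lattice with species $r$ from any initial state. Hence there is a unique stationary process $(\tau(t))_{t\in\mathbb R}$, and $\tau(t)$ is a function of the clocks up to time $t$. We always work with this process.

The *$k$-colouring* is $\eta^k_x=\mathbf 1\{\tau_x\ge k\}$, for $1\le k\le r$. It is an open ASEP with left entry and exit rates $A_k,G_k$ and right exit and entry rates $B_k,D_k$, where
$$A_k=\sum_{i\ge k}\alpha_i,\qquad G_k=\sum_{i<k}\gamma_i,\qquad B_k=\sum_{i<k}\beta_i,\qquad D_k=\sum_{i\ge k}\delta_i .$$
Let
$$\kappa^\pm_{x,y}=\frac{1-q-x+y\pm\sqrt{(1-q-x+y)^2+4xy}}{2x},$$
and put $a_k=\kappa^+_{A_k,G_k}$, $c_k=\kappa^-_{A_k,G_k}$, $b_k=\kappa^+_{B_k,D_k}$ and $d_k=\kappa^-_{B_k,D_k}$. The flux at density $\rho$ is $J(\rho)=(1-q)\rho(1-\rho)$. The reservoir densities, their variances and their inward characteristic speeds are
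$$\varrho^-_k=\frac1{1+a_k},\qquad \varrho^+_k=\frac{b_k}{1+b_k},\qquad \chi^\pm_k=\varrho^\pm_k(1-\varrho^\pm_k),\qquad v^\pm_k=\mp J'(\varrho_k^\pm).$$

The *height* $H^k_t(x)$ is defined up to a constant by two rules. First, $H^k_t(x-1)-H^k_t(x)=\eta^k_x(t)$. Second, $H^k_t(x)-H^k_s(x)$ is the net current of $\eta^k$ across bond $x$ during $(s,t]$. The heights thus record all particle numbers and currents. The height centred at density $\rho$ is
$$\bar H_t(x)=H_t(x)-J(\rho)t+\rho x .$$

*Remark 1.* The map $\tau_x\mapsto r-\tau_{L+1-x}$ sends an mpASEP to an mpASEP and exchanges the two reservoirs. We therefore prove statements for the left reservoir only.

## 3. The single-species ASEP

In this section we drop the index $k$. The ASEP has type

- LD (low density) if $a>\max(1,b)$,
- HD (high density) if $b>\max(1,a)$,
- MC (maximal current) if $a,b<1$,
- CL (coexistence line) if $a=b>1$.

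We write $\|X\|=(\mathbb EX^2)^{1/2}$. Constants $C$ never depend on $L$. We use the following known facts.

**(F1) Product measures** [Li, BW]. The function $A(1-\rho)-G\rho-J(\rho)$ vanishes at $\varrho^-$ and is positive exactly for $\rho<\varrho^-$. The function $B\rho-D(1-\rho)-J(\rho)$ vanishes at $\varrho^+$ and is positive exactly for $\rho>\varrho^+$. The Bernoulli$(\varrho^-)$ product measure is stationary on the half-line $\{1,2,\dots\}$. It is also stationary on $\{1,\dots,L\}$ if $\varrho^+=\varrho^-$. We call these stationary processes *balanced*.

**(F2) Static fluctuations** [BW, WWY]. In type LD, $L^{-1/2}\sum_x(\eta_x-\varrho^-)$ converges in law to $N(0,\chi^-)$. In type MC, in the sense of finite-dimensional distributions,
$$-L^{-1/2}\sum_{x\le uL}(\eta_x-\tfrac12)\Rightarrow \mathbb M(u):=-\frac{\mathbb B(u)+\mathbb B^{\rm ex}(u)}{2\sqrt2}.$$
Here $\mathbb B$ is a Brownian motion and $\mathbb B^{\rm ex}$ is an independent Brownian excursion. In type CL, suppose that $AB\ne q^nGD$ for all integers $n\ge0$. Then the shock position
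$$U_L=\frac{\varrho^+-L^{-1}\sum_x\eta_x}{\varrho^+-\varrho^-}\tag{1}$$
converges in law to a uniform variable $U$ on $[0,1]$.

**(F3) Current across a characteristic** [BS]. For the ASEP on $\mathbb Z$ started from Bernoulli$(\rho)$, and for $t\ge1$,
$$\|\bar H_t(\lfloor J'(\rho)t\rfloor)-\bar H_0(0)\|\le Ct^{1/3}.$$

**(F4) Step initial data.** Let $Q_t$ be the current across bond $0$ of the ASEP on $\mathbb Z$ in which exactly the sites $x\le0$ are initially occupied. The exponential tail bound on scale $t^{1/3}$ in [ACG, Proposition B.1] gives, for $t\ge1$,
$$\mathbb E\,(Q_t-J(\tfrac12)t)^+\le Ct^{1/3}.$$

**(F5) Generating function** ([BWe]; see also [BW, Theorem 2.1]). In type MC, $a,b,c,d$ all lie in $(-1,1)$. For $z$ near $1$,
$$\mathbb E\,z^{\sum_x\eta_x}=\frac{\int_{-1}^1(1+z+2\sqrt z\,y)^Lf_z(y)\,dy}{\int_{-1}^1(2+2y)^Lf_1(y)\,dy}.$$
The Askey–Wilson density $f_z$ has the form
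$$f_z(\cos\theta)=g(\theta)\,\frac{(bdz,\,ac/z;q)_\infty}{\big|(b\sqrt z e^{i\theta},\,d\sqrt z e^{i\theta},\,ae^{i\theta}/\sqrt z,\,ce^{i\theta}/\sqrt z;q)_\infty\big|^2},$$
where $g$ is positive on $(0,\pi)$ and does not depend on $z$.

We also use two elementary properties of ASEPs driven by common clocks.

**Monotonicity.** A ring resets the height at its bond to the largest or the smallest value allowed by the neighbouring heights. Forward clocks, left entries and right exits are *raising*. The other clocks are *lowering*. Each ring preserves the pointwise order of heights and commutes with adding constants. Hence the height increases with its initial value and with the set of raising rings, and decreases with the set of lowering rings. Rings also preserve the sitewise order of configurations.

**Finite speed.** Information crosses a bond only at a ring. By Poisson tail bounds, there are $\lambda,\lambda'>0$ such that the following holds for $R\ge\lambda(1+t)$. The probability that a time-ordered chain of rings links a given bond to a bond at distance $R$ within time $t$ is at most $Ce^{-\lambda'R}$. If two processes share their initial data and clocks within distance $R$ of a bond, their currents across it up to time $t$ differ by at most $Ce^{-\lambda'R}$ in norm.

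## 4. The fluctuation phase diagram for the mpASEP

The sequence $a_k$ is strictly increasing and $b_k$ is strictly decreasing. In Roy's phase $\mathbf{ij}$, the first $i$ colourings are HD, the last $j$ are LD, and the rest are MC. In a coexistence region one colouring is CL, those before it are HD, and those after it are LD.

Throughout, the parameters lie in a phase or in a coexistence region. In the second case we assume that the CL colouring satisfies the genericity condition in (F2).

For $t\in\mathbb R$ and $u\in[0,1]$, define
$$Y^-_k(t,u)=\frac{\bar H^k_{tL}(\lfloor uL\rfloor)-\bar H^k_0(0)}{\sqrt L},\qquad Y^+_k(t,u)=\frac{\bar H^k_{tL}(\lfloor uL\rfloor)-\bar H^k_0(L)}{\sqrt L},$$
with centring at $\varrho_k^-$ and $\varrho_k^+$ respectively. Define $Y_k^0$ like $Y_k^-$, but with centring at $1/2$.

### 4.1. Fluctuations of the mpASEP with 2 species

For $r=2$ there are six phases. Table 1 lists the limits of the two height fields. Each $W^\pm_k$ is a Brownian motion.

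| Phase | Colouring 1 | Colouring 2 | Relation |
|---|---|---|---|
| **00** | $\mathbb M(u)$ | $\mathbb M(u)$ | identical |
| **01** | $\mathbb M(u)$ | $W_2^-(t-u/v_2^-)$ | independent |
| **02** | $W_1^-(t-u/v_1^-)$ | $W_2^-(t-u/v_2^-)$ | correlated |
| **10** | $W_1^+(t-(1-u)/v_1^+)$ | $\mathbb M(u)$ | independent |
| **11** | $W_1^+(t-(1-u)/v_1^+)$ | $W_2^-(t-u/v_2^-)$ | independent |
| **20** | $W_1^+(t-(1-u)/v_1^+)$ | $W_2^+(t-(1-u)/v_2^+)$ | correlated |

*Table 1. Joint fluctuations for $r=2$.*

In phase **02**, the left reservoir emits correlated fluctuations into both colourings. These then travel at different speeds. At any fixed time, colouring 1 at position $u$ is therefore correlated with colouring 2 at position $uv_2^-/v_1^-$.

### 4.2. Fluctuations of the mpASEP with $r$ species

Let $K^-$ be the set of LD or CL colourings, and $K^+$ the set of HD or CL colourings. Run the colourings $k\in K^-$ on the half-line with the common clocks of Section 2. Start each from Bernoulli$(\varrho_k^-)$, independently of the clocks. Let $N^k_{0,t}$ be the centred current across bond $0$ up to time $t$, and set
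$$\Sigma^-_{kl}=\lim_{t\to\infty}t^{-1}\operatorname{Cov}(N^k_{0,t},N^l_{0,t}).\tag{2}$$
Define $\Sigma^+$ in the same way at the right reservoir.

**Theorem 1.** *The limits (2) exist and do not depend on how the initial data are coupled. Let $W^\pm=(W^\pm_k)_{k\in K^\pm}$ be two-sided Brownian motions with covariance matrices $\Sigma^\pm$, and take $W^-,W^+,\mathbb M,U$ independent. As $L\to\infty$, the following hold jointly over all colourings, in the sense of finite-dimensional distributions in $(t,u)$.*

1. *If $k$ is LD, then $Y_k^-(t,u)\Rightarrow W^-_k(t-u/v_k^-)$.*
2. *If $k$ is HD, then $Y_k^+(t,u)\Rightarrow W^+_k(t-(1-u)/v_k^+)$.*
3. *If $k$ is MC, then $Y^0_k(t,u)\Rightarrow\mathbb M(u)$, with the same $\mathbb M$ for all such $k$ and all $t$.*
4. *If $k$ is CL and $U_L$ is its shock position at time $0$, then $U_L\Rightarrow U$ and*
$$Y_k^-(t,u)\mathbf 1_{u<U_L}\Rightarrow W_k^-(t-u/v_k^-)\mathbf 1_{u<U},$$
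$$Y_k^+(t,u)\mathbf 1_{u>U_L}\Rightarrow W_k^+(t-(1-u)/v_k^+)\mathbf 1_{u>U}.$$

To describe $\Sigma^\pm$, put $\pi^-_k=v_k^-/(A_k+G_k+v_k^-)$ and $\pi^+_k=v_k^+/(B_k+D_k+v_k^+)$. Define symmetric matrices $w^\pm$ by setting, for $k\le l$,
$$w^-_{kl}=\pi^-_k\pi^-_l\big[A_l(1-\varrho^-_k)(1-\varrho^-_l)+G_k\varrho^-_k\varrho^-_l\big],$$
$$w^+_{kl}=\pi^+_k\pi^+_l\big[B_k\varrho^+_k\varrho^+_l+D_l(1-\varrho^+_k)(1-\varrho^+_l)\big].$$

**Theorem 2.** *For either sign, $\Sigma_{kk}=\chi_kv_k$. The matrix $\Sigma-w$ is positive semidefinite, and $\Sigma$ is positive definite. For all $k\neq l$,*
$$\Sigma_{kl}\ \ge\ \frac{w_{kl}^2}{4\sqrt{\Sigma_{kk}\Sigma_{ll}}}\ >\ 0 .\tag{3}$$

*Remark 2.* Semidefiniteness gives the explicit two-sided bound
$$(\Sigma_{kl}-w_{kl})^2\le(\chi_kv_k-w_{kk})(\chi_lv_l-w_{ll}).$$
It is sharp to leading order for slow reservoirs. If all left rates are multiplied by $\varepsilon\to0$, it yields $\Sigma^-_{kl}=\varepsilon A_{\max(k,l)}+O(\varepsilon^2)$.

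Species $p$ is dynamically expelled when colourings $p$ and $p+1$ are both MC. Define
$$\psi(z)=\sum_{n\ge0}\frac{zq^n}{1-zq^n},\qquad m_k=\psi(b_k)+\psi(d_k)-\psi(b_kd_k)-\psi(a_k)-\psi(c_k)+\psi(a_kc_k).$$

**Theorem 3.** *If species $p$ is dynamically expelled, then*
$$\lim_{L\to\infty}\mathbb E\,\#\{x:\tau_x=p\}=m_p-m_{p+1}.$$

### 4.3. Currents and densities

In a phase, let $\varrho_k$ be $\varrho_k^+$, $1/2$ or $\varrho^-_k$ according as $k$ is HD, MC or LD. Put $\varrho_0=1$ and $\varrho_{r+1}=0$. At leading order, Theorem 1 says that species $p$ has density $\varrho_p-\varrho_{p+1}$ and current $J(\varrho_p)-J(\varrho_{p+1})$. This is Roy's phase diagram.

At the next order, the number of particles of species $p$, centred and divided by $\sqrt L$, has a Gaussian limit. Table 2 gives its variance for $0<p<r$.

| Types of $p$, $p+1$ | Variance of the limit |
|---|---|
| HD, HD | $\chi_p^++\chi^+_{p+1}-2\Sigma^+_{p,p+1}/v_p^+$ |
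| HD, MC | $\chi_p^++1/8$ |
| HD, LD | $\chi_p^++\chi_{p+1}^-$ |
| MC, MC | $0$ |
| MC, LD | $1/8+\chi^-_{p+1}$ |
| LD, LD | $\chi_p^-+\chi^-_{p+1}-2\Sigma^-_{p,p+1}/v^-_{p+1}$ |

*Table 2. Fluctuations of the number of particles of species $p$.*

For an LD colouring $k$ and an interval $I\subset[0,1]$, let $X_k(I)$ be the limit of $L^{-1/2}\sum_{x/L\in I}(\eta^k_x-\varrho^-_k)$. For two LD colourings, Theorem 1 gives
$$\operatorname{Cov}(X_k(I),X_l(I'))=\Sigma^-_{kl}\,\big|(I/v_k^-)\cap(I'/v_l^-)\big|.\tag{4}$$
By (3), this is positive for suitable intervals at a positive distance from each other. This remains true when $a_kb_k=1$ for every $k$, although each colouring is then exactly a product measure.

Roy asked for a matrix ansatz for the mpASEP. Formula (4) restricts its possible form.

**Corollary 4.** *Suppose two colourings are LD, or two are HD. In any representation of the steady state as $\langle W|M_{\tau_1}\cdots M_{\tau_L}|V\rangle$, with matrices allowed to depend on $L$, the dimension is infinite or tends to infinity with $L$.*

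*Proof.* Let $k<l$ be LD, so that $v_k^-<v_l^-$. Choose $I\subset(0,\frac12)$ with $I'=(v_l^-/v_k^-)I\subset(\frac12,1)$, and let $\sigma>0$ be the covariance (4). Fix $h$ and consider the matrix
$$\big(\mathbb E\,e^{i(mX_k(I)+nX_l(I'))}\big)_{0\le m,n\le h}.$$
Up to nonzero row and column factors it is the Vandermonde matrix $(e^{-\sigma mn})$, so it has rank $h+1$. Its finite-$L$ version converges to it, and so has rank $h+1$ for large $L$. Cutting the matrix product at the middle of the lattice bounds this rank by the dimension. Since $h$ is arbitrary, the claim follows. ∎

## 5. The characteristic picture in the mpASEP

In Sections 5.1–5.4 we consider colourings in $K^-$. We drop the superscript $-$, and also $k$ where possible. Thus $\varrho<1/2$ and $v>0$. Auxiliary processes use the clocks of the mpASEP, together with independent bulk clocks on the remaining bonds of $\mathbb Z$.

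### 5.1. Transport from the boundary

**Lemma 5.** *For a balanced process of density $\varrho$ and any bonds $x<y$,*
$$\|\bar H_{t+(y-x)/v}(y)-\bar H_t(x)\|\le C(y-x)^{1/3}.$$

*Proof.* Fix a small $\varepsilon>0$. Choose $x=x_0<\dots<x_n=y$ with steps $\ell_i=x_{i+1}-x_i=\max(1,\lfloor\varepsilon R_i\rfloor)$, where $R_i=\min(x_i-x,\,y-x_i)$. Split the height difference into the corresponding increments along the characteristic. The $i$th increment lasts a time $\ell_i/v$.

If $\varepsilon R_i<1$, then $\ell_i=1$ and the increment has norm $O(1)$. Otherwise, for $\varepsilon$ small, the reservoirs are at distance at least $R_i-\ell_i\ge\lambda(1+\ell_i/v)$ from $x_{i+1}$. Extend the configuration at the start of the step to $\mathbb Z$ by independent Bernoulli variables. Finite speed and (F3) then bound the norm of the increment by $C\ell_i^{1/3}$.

Each dyadic range of values of $R_i$ contains a bounded number of indices $i$. Hence $\sum_i\ell_i^{1/3}\le C(y-x)^{1/3}$. ∎

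### 5.2. Currents at the reservoirs

Start the balanced half-line process $\xi$ at time $s$. Let $N_{s,t}$ be its centred current across bond $0$ during $(s,t]$, and define
$$F_{s,t}=\mathbb E\big[N_{s,t}\mid\text{clocks in }(s,t]\big].$$
The next lemma shows that the current is almost a function of the clocks alone. This lets us avoid the unknown joint law of the colourings.

**Lemma 6.** *For $t\ge1$ we have $\operatorname{Var}N_{0,t}=\chi vt+O(t^{5/6})$ and*
$$\|N_{0,t}-F_{0,t}\|^2\le-\sum_{x\ge1}\operatorname{Cov}(N_{0,t},\xi_x(0))\le Ct^{5/6}.\tag{5}$$

*Proof.* Let $\nabla_xN$ be the change in $N=N_{0,t}$ when $\xi_x(0)$ is switched from $0$ to $1$. The switch lowers the initial height by one on the bonds $\ge x$ and leaves the others unchanged. By monotonicity, $\nabla_xN\in\{-1,0\}$. The Efron–Stein inequality, applied conditionally on the clocks, gives
$$\|N-F_{0,t}\|^2\le\chi\sum_x\mathbb E(\nabla_xN)^2=-\chi\sum_x\mathbb E\nabla_xN=-\sum_x\operatorname{Cov}(N,\xi_x(0)).$$
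By finite speed, the terms with $x>R:=\lceil\lambda(1+t)\rceil+1$ sum to $O(1)$.

Let $n=\lfloor vt\rfloor$. Apply Lemma 5 to the characteristics that start at bonds $0$ and $R$ at time $0$. With errors measured in norm,
$$N=\sum_{x\le n}(\xi_x(t)-\varrho)+O(t^{1/3}),$$
$$\sum_{x\le R}(\xi_x(0)-\varrho)=\sum_{n<x\le n+R}(\xi_x(t)-\varrho)+O(t^{1/3}).$$
The two sums on the right are independent and have norm $O(t^{1/2})$. The covariance of the left sides is therefore $O(t^{5/6})$, which proves (5). The first identity also gives the variance. ∎

Currents are additive in time, and $\xi$ is Bernoulli at every time. So (5) implies
$$\|F_{s,t}-F_{s,s'}-F_{s',t}\|\le C(1+t-s)^{5/12},\qquad s<s'<t.\tag{6}$$

**Proposition 7.** *The limits (2) exist, and $\Sigma_{kk}=\chi_kv_k$. Jointly over both reservoirs, all $k\in K^\pm$ and finitely many pairs $s<t$,*
$$L^{-1/2}F^{k,\pm}_{sL,tL}\Rightarrow W_k^\pm(t)-W_k^\pm(s),$$
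*with $W^-$ and $W^+$ independent.*

*Proof.* Fix a block length $m\ge1$ and set
$$e(n)=(nm)^{-1/2}\Big\|F_{0,nm}-\sum_{i=0}^{n-1}F_{im,(i+1)m}\Big\|.$$
Split $n\ge2$ into $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$, and apply (6). The errors belonging to the two halves are centred and depend on disjoint sets of clocks, so they are orthogonal. Hence
$$e(n)\le\max(e(n_1),e(n_2))+C(nm)^{-1/12}.$$
Since $e(1)=0$ and $n_1,n_2\le2n/3$, iteration gives $e(n)\le Cm^{-1/12}$ for all $n$.

By (6), incomplete blocks at the ends of a long interval are negligible. Therefore
$$\limsup_{t\to\infty}\big|t^{-1}\operatorname{Cov}(F^k_{0,t},F^l_{0,t})-m^{-1}\operatorname{Cov}(F^k_{0,m},F^l_{0,m})\big|\le Cm^{-1/12}.$$
So $t^{-1}\operatorname{Cov}(F^k_{0,t},F^l_{0,t})$ converges. By Lemma 6, its limit is (2) for any coupling of the initial data, and the diagonal entries are $\chi_kv_k$.

Now replace each block variable by its conditional expectation given the clocks within distance $R$ of its reservoir. The errors of different blocks are independent and centred. By martingale convergence, their norm tends to zero as $R\to\infty$. For $L>2R+2$, the resulting block vectors are independent and identically distributed in time, and the two reservoirs use disjoint clocks. The classical multivariate central limit theorem applies to them. Letting $L\to\infty$, then $R\to\infty$, then $m\to\infty$ proves the claim. ∎

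### 5.3. The covariance matrix

*Proof of Theorem 2.* Write the Poisson chaos expansion $F^k_{0,t}=\sum_{n\ge1}F^k_{[n]}$ [LP, Chapter 18]. The kernel of $F^k_{[1]}$ is the mean change in the current caused by one added ring.

Consider an entry ring added at time $s$. It has an effect only if site 1 is empty, and it then creates one discrepancy (a second class particle) there. The current up to time $t$ increases by one exactly when this discrepancy has not left the system by time $t$. Let $\pi_k(t-s)$ be the probability of this survival. The kernel is then $(1-\varrho_k)\pi_k(t-s)$ at the clocks $\alpha_i$ with $i\ge k$. In the same way it is $-\varrho_k\pi_k(t-s)$ at the clocks $\gamma_i$ with $i<k$. It vanishes at the other boundary clocks.

The function $\pi_k(\cdot)$ is nonincreasing, and we now find its limit. (See [So] for a related computation in the totally asymmetric case.) Vary $A$ with $G$ fixed, and let the initial density $\varrho=\varrho(A)$ vary with it. The mean current up to time $t$ is $tJ(\varrho(A))$. Differentiate this by the Margulis–Russo formulas for the entry clock and for the initial Bernoulli variables. The series converges locally uniformly by finite speed, and we obtain
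$$(1-\varrho)\int_0^t\pi(s)\,ds+\frac{\varrho'(A)}{\chi}\sum_x\operatorname{Cov}(N_{0,t},\xi_x(0))=t\,v\,\varrho'(A).$$
The sum is $O(t^{5/6})$ by (5), and (F1) gives $\varrho'(A)=(1-\varrho)/(A+G+v)$. Thus $\pi_k(\infty)=v_k/(A_k+G_k+v_k)=\pi_k^-$.

It follows that the projections of the $F^k_{0,t}$ onto the first chaos of the boundary clocks have Gram matrix $tw+o(t)$. The orthogonal remainders have a positive semidefinite Gram matrix, so $\Sigma-w$ is positive semidefinite. The matrix
$$A_{\max(k,l)}=\sum_i\alpha_i\mathbf 1_{k\le i}\mathbf 1_{l\le i}$$
is positive definite, and $G_{\min(k,l)}$ is positive semidefinite. Hence $w$ and $\Sigma$ are positive definite.

To prove (3), we interpolate as in [DNS]. Both $F^k$ and $F^l$ increase with raising rings and decrease with lowering rings. Their first kernels therefore have a nonnegative product at every clock, and so
$$\mathbb E[F^k_{[1]}F^l_{[1]}]\ge tw_{kl}.$$
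Mark each ring independently with probability $\theta$, and let $\mathcal G$ be generated by the marked rings. Apply the Harris inequality to the unmarked rings, and then Mehler's formula [LP, Chapter 20]:
$$\begin{aligned}\mathbb E[F^kF^l]&\ge\mathbb E\big[\mathbb E[F^k|\mathcal G]\,\mathbb E[F^l|\mathcal G]\big]=\sum_{n\ge1}\theta^n\,\mathbb E[F^k_{[n]}F^l_{[n]}]\\&\ge\theta\,tw_{kl}-\theta^2\|F^k\|\,\|F^l\|.\end{aligned}$$
Divide by $t$ and let $t\to\infty$. The choice $\theta=w_{kl}/(2\sqrt{\Sigma_{kk}\Sigma_{ll}})\le1/2$ gives (3). ∎

### 5.4. LD and HD colourings

Let $\eta$ be a colouring in $K^-$. By (F1), one extra independent clock at the right reservoir turns it into a balanced process $\xi^-$ of density $\varrho^-$ on $\{1,\dots,L\}$. If $\varrho^-<\varrho^+$, this is an exit clock and $\xi^-\le\eta$. If $\varrho^->\varrho^+$, it is an entry clock and $\xi^-\ge\eta$. If the densities are equal, we take $\xi^-=\eta$.

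Fix a small $\varepsilon>0$. Over a time interval of length at most $\varepsilon L$, finite speed shows that the left current of $\xi^-$ agrees with that of a balanced half-line process, up to $O(1)$ in norm. Now combine Lemma 5, (5) and (6). For fixed $(t,u)$ and any $T>|t|+1/v$, the field $Y^-$ of $\xi^-$ satisfies
$$Y^-_{\xi^-}(t,u)=L^{-1/2}\big(F_{-TL,\,(t-u/v)L}-F_{-TL,\,0}\big)+o_P(1).\tag{7}$$

**Lemma 8.** *If $\eta$ is LD, then $Y^-_\eta(t,u)-Y^-_{\xi^-}(t,u)\to0$ in probability.*

*Proof.* The variables $L^{-1/2}\sum_x(\eta_x-\varrho)$ and $L^{-1/2}\sum_x(\xi^-_x-\varrho)$ are ordered, and by (F2) they have the same limit law. Their difference therefore tends to zero in probability. Thus at any deterministic time there are $o_P(\sqrt L)$ discrepancies between $\eta$ and $\xi^-$.

It remains to compare the left currents. Their difference changes only when a discrepancy is removed at site 1. Discrepancies are created only at site $L$. By finite speed, with probability tending to one, none created during a time window of length $\varepsilon L$ reaches site 1 within that window. The difference of currents over the window is then at most the number of discrepancies at its start, which is $o_P(\sqrt L)$. Finitely many windows cover the times between $0$ and $tL$. ∎

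### 5.5. MC colourings

*Proof of Theorem 3.* Differentiating (F5) at $z=1$ gives
$$\mathbb E\sum_x\eta^k_x-\frac L2=\frac{\int(1+y)^Lf_1(y)\,\phi(y)\,dy}{\int(1+y)^Lf_1(y)\,dy},\qquad \phi(y)=\partial_z\log f_z(y)\big|_{z=1}.$$
The factor $g$ drops out of $\phi$, which extends continuously to $[-1,1]$. The normalised weights concentrate at $y=1$, so the right side tends to $\phi(1)$.

Since $\partial_z\log(\zeta z;q)_\infty|_{z=1}=-\psi(\zeta)$, the formula for $f_z$ gives $\phi(1)=m_k$. The number of particles of species $p$ is $\sum_x(\eta^p_x-\eta^{p+1}_x)$, and the theorem follows. ∎

The next lemma adapts the slow decorrelation argument of [CFP].

**Lemma 9.** *For an MC colouring centred at $1/2$, and for fixed $s<t$ and $u\in[0,1]$,*
$$\bar H_{tL}(\lfloor uL\rfloor)-\bar H_{sL}(\lfloor uL\rfloor)=o_P(\sqrt L).$$

*Proof.* By (F1), we can thin the left entry clock and the right exit clock to obtain a balanced process of density $1/2$. Removing raising rings lowers the height. The stationary current of the colouring is therefore at least $J(1/2)$.

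Let $0<u<1$ and $x=\lfloor uL\rfloor$. Put $\Delta=\bar H_{\varepsilon L}(x)-\bar H_0(x)$, with $\varepsilon$ small in terms of $u$. We have just shown that $\mathbb E\Delta\ge0$.

Every height function satisfies $H_0(y)\le H_0(x)+(x-y)^+$, and the right side is a step profile. Monotonicity, finite speed and (F4) give $\mathbb E\Delta^+\le CL^{1/3}$. Hence
$$\mathbb E|\Delta|=2\,\mathbb E\Delta^+-\mathbb E\Delta\le CL^{1/3}.$$
Summing over finitely many time windows proves the claim for $0<u<1$. The cases $u=0,1$ follow by comparison with nearby interior points, using (F2) and the continuity of $\mathbb M$. ∎

## 6. The shock picture in the mpASEP

Let $\eta$ be a CL colouring. Construct $\xi^-$ as in Section 5.4, with an extra exit clock on the right. Construct the balanced process $\xi^+$ of density $\varrho^+$ with an extra entry clock on the left. Then $\xi^-\le\eta\le\xi^+$.

### 6.1. Width of the shock

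Call a site a *slot* if $\xi^-$ and $\xi^+$ differ there. As in [FKS], we read the values of $\eta$ at the slots from left to right. This gives a word $\omega$ in the letters $0$ and $1$. Let $\operatorname{inv}(\omega)$ be the number of pairs in which a $1$ precedes a $0$.

**Lemma 10.** *For every $L$, we have $\mathbb P(\operatorname{inv}(\omega)=n)\le\mathsf p(n)q^n$, where $\mathsf p(n)$ is the number of partitions of $n$.*

*Proof.* For words with the same numbers of zeros and ones, write $\omega\preceq\omega'$ if each partial sum of $\omega'$ is at most the corresponding partial sum of $\omega$. The largest word is the sorted one, $0\cdots01\cdots1$.

Let $e=(\xi^-,\xi^+)$. Following an idea of [PW], consider the closed convex cone of measures
$$\mu(e,\omega)=q^{\operatorname{inv}(\omega)}f(e,\omega),\qquad f(e,\cdot)\text{ nonnegative and nondecreasing for each }e.$$
We claim that the dynamics preserves this cone. Treat the two clocks of each bulk bond as a single clock of rate $1+q$. For fixed $e$ and a fixed clock, the law of the new $e$ does not depend on $\omega$. The word is either unchanged or undergoes one of the following operations.

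- *Both sites of the bond are slots.* Then $e$ is unchanged. The two letters are put in increasing order with probability $1/(1+q)$, and in decreasing order otherwise. This kernel $P$ is reversible for $q^{\operatorname{inv}}$, so $f$ becomes $Pf$. Both rearrangements preserve $\preceq$, so $Pf$ is nondecreasing.
- *An extra clock creates a slot.* Then a $0$ is prepended or a $1$ is appended, and $\operatorname{inv}$ is unchanged. The words starting with $0$ form an increasing set, as do the words ending with $1$. The new $f$ equals the old one on this set and vanishes off it, so it is nondecreasing.
- *A reservoir removes a slot.* If the first letter is deleted, the new function is $f(0\omega)+q^{\#\text{zeros}(\omega)}f(1\omega)$. If the last letter is deleted, it is $f(\omega1)+q^{\#\text{ones}(\omega)}f(\omega0)$. Both are nondecreasing.

The point mass at the fully occupied state, whose word is empty, lies in the cone. Letting time tend to infinity shows that the stationary law does too. Hence $\mu(e,\omega)\le q^{\operatorname{inv}(\omega)}\mu(e,\omega^*)$, where $\omega^*$ is the sorted version of $\omega$.

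At most $\mathsf p(n)$ words with a given $\omega^*$ have $n$ inversions. Summing over $(e,\omega^*)$ finishes the proof. ∎

### 6.2. CL colourings

Let $U_L(t)$ be the shock position (1) at time $tL$.

**Lemma 11.** *Fix $T,\varepsilon>0$, $|t|\le T$ and $u\in[0,1]$. Then $U_L(t)-U_L(-T)\to0$ in probability. Moreover, with probability tending to one,*

- *$u<U_L-\varepsilon$ implies $Y^-_\eta(t,u)=Y^-_{\xi^-}(t,u)$, and*
- *$u>U_L+\varepsilon$ implies $Y^+_\eta(t,u)=Y^+_{\xi^+}(t,u)$.*

*Proof.* The total ringing rate is $O(L)$. By stationarity, a set of states of probability $p$ is therefore visited during $[-TL,TL]$ with probability at most $CL^2p$.

We apply this twice. By Lemma 10 and $\mathsf p(n)=e^{O(\sqrt n)}$, with probability tending to one, $\operatorname{inv}(\omega)\le n_L:=L^{1/4}$ throughout this time interval. By Hoeffding's inequality, the particle numbers of $\xi^\pm$ are $\varrho^\pm L+o_P(L)$, uniformly on the interval.

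Write $\Delta\varrho=\varrho^+-\varrho^-$. Uniformly in $t$, the numbers of zeros and ones in $\omega$ at time $tL$ are
$$Z_0=\Delta\varrho\,U_L(t)L+o_P(L),\qquad Z_1=\Delta\varrho\,(1-U_L(t))L+o_P(L).$$
When $\operatorname{inv}(\omega)\le n_L$, the first $Z_0-n_L$ letters are zeros and the last $Z_1-n_L$ letters are ones.

As long as $Z_0,Z_1>n_L$, we thus have $\eta_1=\xi^-_1$ and $\eta_L=\xi^+_L$. During that time $\eta$ has the left current of $\xi^-$ and the right current of $\xi^+$. These currents have the same mean, because $J(\varrho^-)=J(\varrho^+)$.

Their deviations from the mean are $o_P(L)$, uniformly on $[-TL,TL]$. This follows from (7) on a fine finite grid of macroscopic times, together with a Poisson bound on the number of boundary rings between grid times. Hence $U_L(\cdot)$ changes by $o_P(1)$ up to the first time that $Z_0$ or $Z_1$ drops to $n_L$.

By (F2), $U_L(-T)$ is asymptotically uniform. So with probability tending to one, no such drop occurs before time $TL$. This proves the first claim, and shows that the boundary currents agree throughout.

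Finally, at time $tL$ the sites $x\le uL$ contain $\Delta\varrho\,uL+o_P(L)$ slots. If $u<U_L-\varepsilon$, these all lie in the initial run of zeros, so $\eta=\xi^-$ on these sites. Together with the equality of left currents, this gives $Y^-_\eta=Y^-_{\xi^-}$. The other case is symmetric. ∎

### 6.3. The joint limit

*Proof of Theorem 1.* Proposition 7 gives the statement about (2). Fix finitely many points $(t,u)$ and take $T$ large. We express every quantity in the theorem, up to $o_P(1)$, through two independent sources of randomness.

The first source is the set of clocks after time $-TL$. By (7), Lemma 8 and Remark 1, the LD and HD fields are asymptotically differences of the variables $L^{-1/2}F^{k,\pm}_{-TL,\,\cdot}$. These depend only on those clocks. By Lemma 11, the same holds for a CL colouring on either side of its shock. The strip $|u-U_L|\le\varepsilon$ is negligible as $\varepsilon\to0$, since $U$ has no atoms. Proposition 7 identifies the joint limit of these differences as $W_k^-(t-u/v_k^-)$ and $W_k^+(t-(1-u)/v^+_k)$.

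The second source is the configuration $\tau(-TL)$. By Lemma 9, an MC field satisfies
$$Y^0_k(t,u)=-L^{-1/2}\sum_{x\le uL}\big(\eta^k_x(-TL)-\tfrac12\big)+o_P(1).$$
By Theorem 3, any two MC colourings differ at $O_P(1)$ sites. So by (F2), all MC fields converge to the same copy of $\mathbb M$. In a coexistence region there is no MC colouring. There Lemma 11 gives $U_L=U_L(-T)+o_P(1)$, which converges to $U$.

The configuration $\tau(-TL)$ is independent of the later clocks. The convergence is therefore joint, with the stated independence. ∎

## 7. Conclusion

We have extended the phase diagram of the mpASEP from mean values to the joint fluctuations of all densities and currents. Each reservoir emits a nondegenerate Brownian motion with positively correlated components, and these components travel at different speeds. The maximal current colourings share one frozen profile, and the species between them have a bounded mean number of particles.

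Two questions remain open. We have explicit bounds for the off-diagonal entries of $\Sigma^\pm$, but no closed formula. We have also not treated the critical boundaries $\max(a_k,b_k)=1$. There the single-species limits can involve Brownian meanders [BW], and their joint law with $\mathbb M$ is not determined by our argument.
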